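\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\begin{document}
\title{\bf\Large A short proof of the positive codegree theorem\\ for uniquely colorable hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu, Ma, Wang and Zhu proved that a $k$-partite $r$-uniform hypergraph on $n$ vertices, none of them isolated, has only one $k$-coloring up to renaming the colors, provided its minimum positive codegree exceeds $\max\left\{\frac{k-r+1}{k+2},\frac{3k-3r+1}{3k-2}\right\}n$. This bound is sharp for all $k\ge r\ge 2$, and the case $r=2$ is a theorem of Bollob\'as.

We give a short, self-contained proof. An averaging argument shows that a vertex in a color class $V_i$ has more than $(|V_i|+|V_j|)/4$ neighbors in any other class $V_j$. If there were two different colorings, this would turn the link of one suitably chosen vertex into a smaller counterexample. One induction covers both ranges of $k$ and the graph case.
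\end{abstract}

\section{Introduction}\label{SEC:intro}
An \textbf{$r$-graph} $\mathcal{H}$ is a family of $r$-element subsets, called edges, of a finite nonempty vertex set $V(\mathcal{H})$. For an $(r-1)$-set $S$, write $N_{\mathcal{H}}(S)$ for the set of vertices $w$ with $S\cup\{w\}\in\mathcal{H}$. The \textbf{minimum positive codegree}, introduced by Balogh--Lemons--Palmer~\cite{BLP21}, is
\begin{align*}
    \delta_{r-1}^{+}(\mathcal{H})
    \coloneqq \min\left\{|N_{\mathcal{H}}(S)| \colon |S|=r-1 \text{ and } N_{\mathcal{H}}(S)\neq\emptyset\right\}.
\end{align*}
Two distinct vertices are \textbf{neighbors} if some edge contains both, and $N(v)$ denotes the set of neighbors of $v$. A vertex is \textbf{isolated} if it lies in no edge. The \textbf{link} of a non-isolated vertex $v$ is the $(r-1)$-graph
\begin{align*}
    L_{\mathcal{H}}(v)\coloneqq\left\{e\setminus\{v\}\colon v\in e\in\mathcal{H}\right\}
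    \quad\text{on the vertex set } N(v).
\end{align*}

A \textbf{$k$-coloring} of $\mathcal{H}$ is a partition $(V_1,\ldots,V_k)$ of $V(\mathcal{H})$ into possibly empty \textbf{classes}, none of which contains two neighbors. Equivalently, it is a homomorphism to the complete $r$-graph on $[k]$. We call $\mathcal{H}$ \textbf{$k$-partite} if it has a $k$-coloring, and \textbf{uniquely $k$-colorable} if, in addition, any two $k$-colorings differ only in the order of their classes.

For graphs, the minimum degree that guarantees unique colorability was found by Bollob\'as.
\begin{theorem}[Bollob\'as~\cite{Bol78}]\label{THM:Bollobas}
    For $k\ge2$, every $k$-partite graph with $n$ vertices and minimum degree greater than $\frac{3k-5}{3k-2}n$ is uniquely $k$-colorable, and this constant cannot be lowered.
\end{theorem}

Liu--Ma--Wang--Zhu~\cite{LMWZ24} solved the corresponding problem in every uniformity. The purpose of this note is to give a short proof of their theorem.
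\begin{theorem}[Liu--Ma--Wang--Zhu~\cite{LMWZ24}]\label{THM:main}
    Let $k\ge r\ge 2$, and let $\mathcal{H}$ be a $k$-partite $r$-graph with $n$ vertices, none of them isolated. If
    \begin{align}\label{equ:main}
        \delta_{r-1}^{+}(\mathcal{H})>
        \begin{cases}
            \frac{k-r+1}{k+2}\,n & \text{when } k<\frac{4r-2}{3},\\[3pt]
            \frac{3k-3r+1}{3k-2}\,n & \text{when } k\ge\frac{4r-2}{3},
        \end{cases}
    \end{align}
    then $\mathcal{H}$ is uniquely $k$-colorable. Neither constant can be lowered.
\end{theorem}

\noindent\textbf{Remarks.}
\begin{itemize}
    \item The only earlier proof that we know is the original one. It starts from Theorem~\ref{THM:Bollobas} and treats the two ranges of $k$ separately. It shows that each class of one coloring meets at most two classes of another, using quasi-sunflowers when all classes are small, and then excludes the resulting cyclic intersection patterns. The proof below needs none of these steps. It uses no outside result, and gives Theorem~\ref{THM:Bollobas} as the case $r=2$.
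    \item Several ingredients come from earlier work. Bollob\'as argued by induction on $k$, and induction through links is used in~\cite[Claims~2.8 and~2.11]{LMWZ24}. Our Proposition~\ref{PROP:many-classes} is the exchange argument of~\cite[Proposition~2.1(i)]{LMWZ24} with one vertex held fixed. Averaging against a quarter of the size of two classes appears in~\cite[Claims~2.10, 2.13 and Proposition~2.19(ii)]{LMWZ24}, where it excludes particular configurations of two colorings.
    \item The simplification has two sources. First, we state the quarter bound for every vertex and every pair of classes of a single coloring (Proposition~\ref{PROP:key}). Second, we apply induction inside a largest class \emph{among those that a second coloring splits}.
\end{itemize}

\noindent\textbf{Construction (from~\cite{LMWZ24}).}
We first check that the constants are sharp. Let $\alpha\in\{1,3\}$, let $m$ be a positive integer, and put $s\coloneqq k-r$. Take disjoint sets $W_1,\ldots,W_{k-2}$ of size $\alpha m$ and $A_1,B_1,A_2,B_2$ of size $m$, so that $n=(\alpha(k-2)+4)m$. Let $\mathcal{H}_{k,r}(\alpha,m)$ be the union, over $t\in\{1,2\}$, of the complete $k$-partite $r$-graphs with parts $W_1,\ldots,W_{k-2},A_t,B_t$. It has no isolated vertices. It is not uniquely $k$-colorable, because $W_1,\ldots,W_{k-2}$ can be completed to a coloring either by $A_1\cup A_2$ and $B_1\cup B_2$, or by $A_1\cup B_2$ and $B_1\cup A_2$.

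Let $S$ be an $(r-1)$-subset of an edge. If $S$ meets $A_t\cup B_t$, then its neighborhood consists of $s+1$ parts, at most one of which is $A_t$ or $B_t$. So it has size at least $(\alpha s+1)m$, with equality when $|S\cap(A_t\cup B_t)|=1$. If $S$ lies in $W_1\cup\cdots\cup W_{k-2}$, then its neighborhood has size $(\alpha(s-1)+4)m\ge(\alpha s+1)m$. Hence the minimum positive codegree is exactly $\frac{\alpha s+1}{\alpha(k-2)+4}n$. Taking $\alpha=1$ and $\alpha=3$ gives the two bounds in~\eqref{equ:main}.

\medskip
Section~\ref{SEC:proof} proves that~\eqref{equ:main} forces unique colorability, and Section~\ref{SEC:remarks} contains two closing comments.

\section{Proof of Theorem~\ref{THM:main}}\label{SEC:proof}
\subsection{Preliminaries}
In this section, $\mathcal{H}$ is an $r$-graph satisfying the hypotheses of Theorem~\ref{THM:main}. Put
\begin{align*}
    s\coloneqq k-r,\qquad
    \alpha\coloneqq
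    \begin{cases}
        1 & \text{if } k>4s+2,\\
        3 & \text{if } k\le 4s+2,
    \end{cases}
    \qquad\text{and}\qquad
    m\coloneqq\frac{n}{\alpha(k-2)+4}.
\end{align*}
Here $m$ need not be an integer. Since $k\le 4s+2$ is equivalent to $k\ge\frac{4r-2}{3}$, condition~\eqref{equ:main} reads
\begin{align}\label{equ:hyp}
    \delta_{r-1}^{+}(\mathcal{H})>\frac{\alpha s+1}{\alpha(k-2)+4}\,n=(\alpha s+1)m.
\end{align}
When $k=4s+2$, the fraction in~\eqref{equ:hyp} equals $1/4$ for both values of $\alpha$.

\begin{proposition}\label{PROP:many-classes}
    Let $W$ be the union of $s+1$ classes of a $k$-coloring of $\mathcal{H}$. Then $|W|>(\alpha s+1)m$. Moreover, every vertex $v\notin W$ has more than $(\alpha s+1)m$ neighbors in $W$.
\end{proposition}
\begin{proof}[Proof of Proposition~\ref{PROP:many-classes}]
    Let $v\notin W$. Among the edges containing $v$, choose $e$ with $|e\cap W|$ minimum. Only $r-1$ classes lie outside $W$, so there is a vertex $u\in e\cap W$. Replacing $u$ by any vertex of $N_{\mathcal{H}}(e\setminus\{u\})$ gives an edge containing $v$. By minimality, $N_{\mathcal{H}}(e\setminus\{u\})\subseteq N(v)\cap W$, and~\eqref{equ:hyp} gives both assertions. If no vertex lies outside $W$, then $|W|=n\ge\delta_{r-1}^{+}(\mathcal{H})$, and~\eqref{equ:hyp} applies directly.
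\end{proof}

\subsection{The key proposition}
The following statement concerns a single coloring. We prove it by averaging in Section~\ref{SEC:proof-key}.
\begin{proposition}\label{PROP:key}
    Any two classes $V_i,V_j$ with $i\neq j$ of a $k$-coloring of $\mathcal{H}$ satisfy the following.
    \begin{enumerate}[label=(\roman*)]
        \item\label{key-1} $|V_i|+|V_j|\ge\frac{4}{3}\alpha m$.
        \item\label{key-2} Every $v\in V_i$ has more than $\frac14\left(|V_i|+|V_j|\right)$ neighbors in $V_j$.
    \end{enumerate}
\end{proposition}
In particular, every vertex has a neighbor in each class other than its own, so all $k$ classes are nonempty.

\subsection{Proof of Theorem~\ref{THM:main}}
\begin{proof}[Proof of Theorem~\ref{THM:main}]
    Let $\mathcal{H}$ be a counterexample with $r$ minimum, and let $(V_1,\ldots,V_k)$ and $(U_1,\ldots,U_k)$ be $k$-colorings that are not reorderings of each other. Call $V_i$ \textbf{split} if it meets at least two of $U_1,\ldots,U_k$. Both colorings have $k$ nonempty classes, so some $V_i$ is split. After relabeling, we may assume that $V_1$ is a largest split class, and that there are vertices
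    \begin{align*}
        v\in V_1\cap U_1\quad\text{and}\quad u\in V_1\cap U_2.
    \end{align*}
    By Proposition~\ref{PROP:key}~\ref{key-2}, $v$ has a neighbor $w\in U_2$. Let $V_j$ be the class containing $w$, and note that $j\neq1$. By the same proposition, $u$ has a neighbor in $V_j$, and this neighbor lies outside $U_2$. Hence $V_j$ is split, and so
    \begin{align}\label{equ:largest}
        |V_j|\le|V_1|.
    \end{align}

    \begin{claim}\label{CLAIM:disagree}
        The vertex $v$ has a neighbor $w'\in V_j\setminus U_2$.
    \end{claim}
    \begin{proof}[Proof of Claim~\ref{CLAIM:disagree}]
        By Proposition~\ref{PROP:key}~\ref{key-2} and~\eqref{equ:largest}, each of $u$ and $v$ has more than $|V_j|/2$ neighbors in $V_j$. So they have a common neighbor $w'\in V_j$. As $u\in U_2$, we have $w'\notin U_2$.
    \end{proof}

    \begin{claim}\label{CLAIM:small}
        We have $|N(v)|<n-\alpha m=(\alpha(k-3)+4)m$.
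    \end{claim}
    \begin{proof}[Proof of Claim~\ref{CLAIM:small}]
        The sets $V_1$ and $N(u)\cap U_1$ are disjoint, and neither contains a neighbor of $v$. By~\eqref{equ:largest} and Proposition~\ref{PROP:key}, applied to both colorings,
        \begin{align*}
            |V_1|+|N(u)\cap U_1|
            >\frac{|V_1|+|V_j|}{2}+\frac{|U_1|+|U_2|}{4}
            \ge\frac{2\alpha m}{3}+\frac{\alpha m}{3}=\alpha m.
        \end{align*}
        The claim follows.
    \end{proof}

    If $r=2$, then $s=k-2$ and $\alpha=3$. Claim~\ref{CLAIM:small} then says that $v$ has degree less than $(3s+1)m$, contrary to~\eqref{equ:hyp}.

    So $r\ge3$. The link $L\coloneqq L_{\mathcal{H}}(v)$ has no isolated vertices, and $N_L(S)=N_{\mathcal{H}}(S\cup\{v\})$ for every $(r-2)$-set $S\subseteq N(v)$. By~\eqref{equ:hyp} and Claim~\ref{CLAIM:small},
    \begin{align*}
        \delta_{r-2}^{+}(L)>(\alpha s+1)m>\frac{\alpha s+1}{\alpha(k-3)+4}\,|N(v)|.
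    \end{align*}
    This is condition~\eqref{equ:hyp} for $L$ with parameters $(k-1,r-1)$. Indeed, $s$ is unchanged, and $\alpha$ changes only when $k-1=4s+2$, where its two values give the same fraction.

    The restrictions of $(V_2,\ldots,V_k)$ and $(U_2,\ldots,U_k)$ to $N(v)$ are $(k-1)$-colorings of $L$. The vertices $w$ and $w'$ share a class in the first but not in the second. Thus $L$ is a counterexample of uniformity $r-1$, contradicting the choice of $r$.
\end{proof}

\subsection{Proof of Proposition~\ref{PROP:key}}\label{SEC:proof-key}
\begin{proof}[Proof of Proposition~\ref{PROP:key}]
    Put $x\coloneqq|V_i|+|V_j|$.

    If $s=0$, then by Proposition~\ref{PROP:many-classes} every class has size greater than $m$, and every $v\in V_i$ has more than $m$ neighbors in $V_j$. Either $k=2$, $\alpha=3$ and $x=4m$, or $k\ge3$, $\alpha=1$ and $2m<x<n-(k-2)m=4m$. Both assertions follow.

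    Now let $s\ge1$, so that $s\le k-2$ and $k\ge3$. The $k-2$ classes other than $V_i$ and $V_j$ have average size
    \begin{align*}
        \frac{n-x}{k-2}=\alpha m+z,\quad\text{where}\quad z\coloneqq\frac{4m-x}{k-2}.
    \end{align*}
    So for $0\le t\le k-2$, the union $W_t$ of the $t$ smallest of them has size at most $t(\alpha m+z)$. Applying Proposition~\ref{PROP:many-classes} to $V_i\cup V_j\cup W_{s-1}$ and to $V_j\cup W_s$, respectively, we obtain
    \begin{align}
        x+(s-1)z&>(\alpha+1)m,\label{equ:pair}\\
        |N(v)\cap V_j|&>m-sz\qquad\text{for every } v\in V_i.\label{equ:nbr}
    \end{align}
    Next we find the sign of $z$.
    \begin{itemize}
        \item If $\alpha=3$, then $4s\ge k-2$. Inequality~\eqref{equ:pair} says that $(s-1)z>4m-x=(k-2)z$. Since $s-1<k-2$, this forces $z<0$.
        \item If $\alpha=1$, then $4s<k-2$, and in particular $s+1\le k-2$. Proposition~\ref{PROP:many-classes} gives $(s+1)m<|W_{s+1}|\le(s+1)(m+z)$, so $z>0$.
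    \end{itemize}
    In both cases $4sz\le(k-2)z$, that is,
    \begin{align}\label{equ:sz}
        sz\le m-\frac{x}{4}.
    \end{align}
    Assertion~\ref{key-2} follows from~\eqref{equ:nbr} and~\eqref{equ:sz}. For~\ref{key-1}, if $\alpha=3$, then $z<0$ means that $x>4m$. If $\alpha=1$, then~\eqref{equ:pair} and~\eqref{equ:sz} give $2m<x+sz\le m+\frac{3x}{4}$, so $x>\frac{4m}{3}$.
\end{proof}

\section{Concluding remarks}\label{SEC:remarks}
The fraction $1/4$ in Proposition~\ref{PROP:key}~\ref{key-2} matches the extremal construction: in $\mathcal{H}_{k,r}(\alpha,m)$, the classes $A_1\cup A_2$ and $B_1\cup B_2$ have $4m$ vertices in total, and each vertex of one has exactly $m$ neighbors in the other. The change of behavior at $k=\frac{4r-2}{3}$ comes from comparing this fraction with $\frac{k-r}{k-2}$, the proportion of the remaining classes that is discarded in~\eqref{equ:nbr}.

Liu--Ma--Wang--Zhu also study minimum positive $i$-degrees for $i<r-1$. Their bound~\cite[Corollary~1.4]{LMWZ24} combines Theorem~\ref{THM:main} with a theorem of Frankl--F\"uredi--Kalai~\cite{FFK88}, so its proof is shortened accordingly. Their conjecture on the exact thresholds~\cite[Conjecture~4.3]{LMWZ24} is not addressed here.

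\end{document}
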